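\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{examp}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\Onr}{\mathcal O^{\mathrm{nr}}}
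\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\bJ}{\mathbf J}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ee}{\mathfrak e}
\newcommand{\gl}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\ab}{\mathrm{ab}}

\title[Irreducible components of deformation spaces]{Irreducible components of deformation spaces: flags modulo $\varpi^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the space of those deformations of a mod~$p$ Galois representation of a $p$-adic field which preserve a flag modulo a given power $\varpi^m$ of the uniformizer. There is no restriction on the prime, the field, the dimension or the residual representation. B\"ockle's bijection with the components for the determinant persists as long as $v_p(\varpi^m)<p/(p-1)$, in particular for all parahoric subgroups of $\GL_n$. From that depth on, the components split according to an explicit rule. Over fields of large degree, we prove the same rule for a general class of smooth affine group schemes.
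\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an extension $F$ of $\Q_p$ of finite degree $d$, with absolute Galois group~$\Gamma$. Let $\mu$ be the group of $p$-power roots of unity in $F$, embedded in $\Gamma^{\ab}$ by class field theory, and let $q$ be its order. In a family of $p$-adic representations of~$\Gamma$, the restriction of the determinant to $\mu$ is locally constant. B\"ockle conjectured that this invariant separates the irreducible components of the framed deformation space of any mod~$p$ representation.

Colmez, Dospinescu and Pa\v sk\=unas~\cite{CDP} proved this for the trivial $2$-dimensional representation when $F=\Q_2$. After further special cases~\cite{BJ,Iy}, the conjecture was settled by B\"ockle, Iyengar and Pa\v sk\=unas~\cite{BIP}. Pa\v sk\=unas and Quast~\cite{PQ} extended it to generalised reductive group schemes whose derived group has \'etale fundamental group. Upper triangular deformations of the trivial representation were studied by Thorne~\cite{Th} for $d$ large; see also~\cite{EG,Lin} for moduli of iterated extensions.

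We ask what becomes of the components when the deformations are subjected to a congruence. If a representation preserves a flag modulo some ideal, then each step of the flag has a determinant modulo that ideal. We determine exactly when these approximate determinants give new components.

Let $L$ be a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $k$, and normalize the valuation by $v(p)=1$. Fix $m\geq1$ and a decomposition $n=n_1+\dots+n_t$. Let $P\subset\GL_n$ be the corresponding group of block upper triangular matrices, and let $\Lambda\subset\Mat_n(\OO)$ be the order of matrices which are block upper triangular modulo $\varpi^m$. Its units form a smooth group scheme $H$, with $H(A)=(\Lambda\otimes_\OO A)^\times$ and generic fibre $\GL_n$. Let $\psi_a$ be the upper left minor of size $n_1+\dots+n_a$. Thus $\psi_t=\det$, and for $a<t$ the function $\psi_a$ is a character of $H$ modulo $\varpi^m$.

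Let $\rhobar:\Gamma\to H(k)$ be continuous, and let $R$ be its universal framed deformation ring. For instance, if $\rhobar$ has values in $P(k)\subset H(k)$, then the $\overline\Z_p$-points of $R$ are the lifts of $\rhobar$ to $\GL_n(\overline\Z_p)$ whose entries below the diagonal blocks have valuation $>v(\varpi^m)$. Put $q(\infty)=q$ and
$$q(m)=\text{the largest divisor $p^r$ of $q$ such that $r=0$ or } r+\tfrac1{p-1}\leq v(\varpi^m).$$
By \emph{geometric components} of $\Spec R$ we mean the irreducible components of $\Spec R\otimes_\OO\OO'$, where $\OO'$ is the ring of integers of any sufficiently large finite extension of $L$.

\begin{thm}\label{main}
For all $p$, $F$, $(n_1,\dots,n_t)$, $m$ and $\rhobar$, the following hold.

a) $R$ is a reduced complete intersection, flat over $\OO$ of relative dimension $(d+1)n^2$.

b) $\Spec R$ has exactly $q\cdot q(m)^{t-1}$ geometric components. Their generic fibres are disjoint, and their normalizations are complete intersections with reduced special fibre.

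c) Two $\overline\Z_p$-points $\rho,\rho'$ lie on the same geometric component if and only if $\det\rho=\det\rho'$ on $\mu$ and, for $a<t$, the characters $\psi_a\circ\rho$ and $\psi_a\circ\rho'$ agree on the subgroup of order $q(m)$ of $\mu$ up to elements of valuation $>\frac1{p-1}$.
\end{thm}

\begin{cor}\label{bockle}
The determinant induces a bijection between the geometric components for $\rhobar$ and for $\det\rhobar$ if and only if $t=1$, or $q=1$, or $v(\varpi^m)<\frac p{p-1}$. In particular, it always does so if $m=1$, that is, for parahoric group schemes of~$\GL_n$.
\end{cor}

The case $t=1$ is the theorem of~\cite{BIP}, which our proof uses. The result is new already in the setting of~\cite{CDP}. For the trivial representation, $F=\Q_2$ and $n=t=2$, there are two components if $v(\varpi^m)<2$ and four otherwise.

The rule in theorem~\ref{main} is not special to $\GL_n$. Let $\Onr$ be the ring of integers of the maximal unramified extension of $L$, and put $\varpi^\infty=0$.

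\begin{defi}\label{type}
Let $H$ be a smooth affine group scheme over $\OO$ with connected fibres, and let $m_1,\dots,m_t\in\{1,2,\dots,\infty\}$. We say that $H$ has \emph{type} $(m_1,\dots,m_t)$ if there are characters $\psi_i:H\otimes\OO/\varpi^{m_i}\to\Gm$ whose differentials identify the coinvariants of $H(\Onr)$ in $\Lie H\otimes\Onr$ with $\bigoplus_i\Onr/\varpi^{m_i}$.
\end{defi}

\begin{thm}\label{general}
Let $H$ be of type $(m_1,\dots,m_t)$ and relative dimension $h$, and suppose that $d\geq2h$. Then the framed deformation ring of any continuous $\rhobar:\Gamma\to H(k)$ is a reduced complete intersection, flat over $\OO$ of relative dimension $(d+1)h$. It has exactly $\prod_iq(m_i)$ geometric components, and their generic fibres are disjoint.
\end{thm}

In~\cite{BIP,PQ}, the components and their special fibres are shown to be normal. This fails here, because the special fibre of $H$ has more characters than $H$: already for $m=1$, the special fibre of a component is not reduced if $q,t>1$. In \S\ref{kummer} we isolate the equations responsible for this, which have the form $x^q=1+\varpi^mf$, and we normalize them explicitly. The constant $p/(p-1)$ is the familiar one from the degeneration of Kummer coverings~\cite{SOS}.

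The main difficulty is then to bound the dimension of $R/\varpi$ when $d$ is small. In \S\ref{ci} we pass to the quadratic cone defined by the cup product, an idea which goes back to~\cite{GM}. The resulting equations live in a truncated Iwahori algebra and are studied in \S\ref{iwahori}. There we use Steinberg's dimension count for affine Springer fibres (compare~\cite{KL,BKV}) and two-sided orbits of the kind considered in~\cite{DI}. Theorem~\ref{main} is proved in \S\ref{good}, and theorem~\ref{general} in \S\ref{large}.

\begin{remark}
Some hypothesis on $d$ is necessary in theorem~\ref{general} (example~\ref{counter}). That theorem applies to the analogue of $\Lambda^\times$ in any split reductive group with simply connected derived group (example~\ref{reductive}). For these groups we do not know whether the hypothesis on $d$ can be dropped.
\end{remark}

\section{Notations and preliminaries}\label{prelim}

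Let $K=k((\tau))$ and let $\omega$ be the mod~$p$ cyclotomic character. For a continuous representation $W$ of $\Gamma$ over a finite extension of $k$ or $K$, we write $W(j)=W\otimes\omega^j$ and $h^i(W)=\dim H^i(W)$, omitting $\Gamma$ from the notation. Tate duality and the Euler characteristic formula hold for such coefficients (see~\cite[\S3]{BJ2}). Thus $H^1(W)$ is dual to $H^1(W^*(1))$, and
\begin{equation}\label{euler}
H^2(W)\cong W(-1)_\Gamma,\qquad \dim Z^1(W)=(d+1)\dim W+h^2(W).
\end{equation}
In particular $h^1(W)=d\dim W+h^0(W)+h^2(W)$.

If $B$ is a complete local noetherian $k$-algebra with finite residue field, we put
$$X(B)=\Spec B[[\tau]][1/\tau].$$
This is a Jacobson scheme of dimension $\dim B$, faithfully flat over $\Spec B$. Its closed points have residue fields finite over $K$, and an irreducible closed subset has the same dimension at all its closed points. By a \emph{point} we mean a closed point. We always enlarge $K$ so that the point under consideration is rational.

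Let $B$ be the framed deformation ring of a homomorphism $\Gamma\to S(k)$, where $S$ is an affine algebraic group over $k$. A point $y$ of $X(B)$ gives a continuous homomorphism $\rho_y:\Gamma\to S(K)$. The completed local ring at $y$ represents the framed deformations of $\rho_y$ to artinian $K$-algebras (this is the equal characteristic version of~\cite[2.3.3, 2.3.5]{Ki}; see~\cite[\S3]{BJ2} and~\cite[\S3]{BIP}). If $W$ is an algebraic representation of $S$, then by~\eqref{euler} the spaces $H^2(W_y)$ are the fibres of a coherent sheaf of coinvariants. Hence the condition $H^2(W_y)\neq0$ is closed.

We will use the following results, all stated in the introduction of~\cite{BIP}.

\begin{thm}[B\"ockle--Iyengar--Pa\v sk\=unas]\label{BIP}
Let $R^\square$ be the framed deformation ring of a continuous representation $\Gamma\to\GL_n(k)$. Then $\dim R^\square/\varpi=(d+1)n^2$, the ring $R^\square[1/p]$ is normal, and the locus where $H^2(\mathrm{ad}^0)=0$ is dense in $\Spec R^\square/\varpi$. Here $\mathrm{ad}^0$ denotes the matrices of trace $0$.
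\end{thm}

\begin{lem}\label{ordertype}
The group scheme $\Lambda^\times$, with the minors $\psi_a$, has type $(m,\dots,m,\infty)$.
\end{lem}

\begin{proof}
Since $\Lambda\otimes\Onr$ is spanned by its units, the coinvariants are its quotient by the span of the elements $xy-yx$. This quotient is generated by the matrix units $e_{ii}$. We have $\varpi^m(e_{ii}-e_{jj})=0$ in it, and $e_{ii}=e_{jj}$ if $i,j$ belong to the same block. Therefore the partial traces $d\psi_a$ identify it with $(\Onr/\varpi^m)^{t-1}\oplus\Onr$.
\end{proof}

\section{A general result about irreducible components}\label{kummer}

In this section $H$ is any group scheme of type $(m_1,\dots,m_t)$ and relative dimension~$h$. Let $\rho:\Gamma\to H(R)$ be the universal framed deformation of $\rhobar$. We put $D=(d+1)h$ and $I=\{i: m_i<\infty\}$.

Lift each $\psi_i$ to a function $\tilde\psi_i$ on $H$, and choose $\gamma_0\in\Gamma$ whose image in $\Gamma^{\ab}$ generates $\mu$. Put
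$$x_i=\tilde\psi_i(\rho(\gamma_0)),\qquad \bar R=R/(\varpi,x_1-1,\dots,x_t-1),\qquad \bar X=X(\bar R).$$
Since $x_i^q\equiv1\pmod{\varpi^{m_i}}$, the schemes $\bar X$ and $X(R/\varpi)$ have the same underlying space.

The map $(\psi_i):H_k\to\Gm^t$ is smooth. Let $\hh^0$ be the Lie algebra of its kernel. Obstruction theory (as in~\cite[\S4]{BIP}) presents $R/\varpi$ over the deformation ring of $(\psi_i\circ\rhobar)_i$ with $\dim Z^1(\hh^0)$ generators and $h^2(\hh^0)$ relations. The pro-$p$ part of $\Gamma^{\ab}$ is $\mu\times\Z_p^{d+1}$, so we obtain
\begin{equation}\label{pres}
R/\varpi=k[[x_1-1,\dots,x_t-1,y_1,\dots,y_{D+s}]]/(x_1^q-1,\dots,x_t^q-1,g_1,\dots,g_s)
\end{equation}
for some $s$. For the same reason, $\bar X$ is formally smooth of dimension $D$ at every point $y$ with $H^2(\hh^0_y)=0$.

\emph{Assume for the rest of this section that $\dim\bar R\leq D$.} The ring $R$ has a presentation over $\OO$ with $D$ more generators than relations. Hence it is a complete intersection, flat over $\OO$ of relative dimension $D$. We can therefore define $f_i\in R$, for $i\in I$, by
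$$x_i^q=1+\varpi^{m_i}f_i.$$

To compute the differentials of the $f_i$, consider the smooth group scheme $\tilde H$ whose points in flat $\OO$-algebras are the pairs $(g,u)\in H\times\Gm^t$ with $u_i\equiv\psi_i(g)\pmod{\varpi^{m_i}}$ for all $i$. Its special fibre is a central extension of $H_k$ by $\Ga^I$, and
$$\Lie\tilde H=\{(w,u)\in\Lie H\times\OO^t:\ u_i\equiv d\psi_i(w)\ \ (\mathrm{mod}\ \varpi^{m_i})\}.$$
Let $\ee^0$ be the preimage of $\hh^0$ in $\Lie\tilde H_k$. We have an exact sequence of representations of~$H_k$
\begin{equation}\label{ext}
0\to k^I\to\ee^0\to\hh^0\to0.
\end{equation}

\begin{lem}\label{derivative}
Suppose that $q>1$, and let $y$ be a point of $\bar X$. Then $Z^1(\hh^0_y)$ is a subspace of the tangent space at $y$. On this subspace, $(df_i)_{i\in I}$ is, up to sign, the connecting map to $H^2(K^I)\cong K^I$ attached to~\eqref{ext}.
\end{lem}

\begin{proof}
The first assertion is clear. The natural injection of $\Ext^1(\Gamma^{\ab},\Fp)=\Ext^1(\mu,\Fp)$ into $H^2(\Fp)$ is bijective, as both spaces are lines. This gives isomorphisms $H^2(W)\cong W$, functorial in the trivial $\Fp$-linear representation $W$, with the following property. The obstruction to lifting a character $\chi$ along a surjection of abelian groups with kernel $W$ is the $q$-th power of any lift of $\chi(\gamma_0)$.

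Apply this to $\psi_i\circ\rho$ and $(R/\varpi^{m_i+1})^\times\to(R/\varpi^{m_i})^\times$. We find that $(f_i \bmod\varpi)_i$ is the obstruction to lifting $\rho\bmod\varpi$ to $\tilde H_k$. Now let $c\in Z^1(\hh^0_y)$, and lift $\rho_y$ and $c$ to continuous cochains $\tilde\rho$ and $\tilde c$ with values in $\tilde H(K)$ and $\ee^0_y$. Over the dual numbers, the obstruction cocycles of $(1+\epsilon\tilde c)\tilde\rho$ and $\tilde\rho$ differ by $\epsilon$ times the coboundary of $\tilde c$.
\end{proof}

\begin{defi}
A point $y$ of $\bar X$ is \emph{good} if its tangent space has dimension $D$ and, when $q>1$, the linear forms $df_i$, $i\in I$, are independent on it.
\end{defi}

By lemma~\ref{derivative}, a point with $H^2(\ee^0_y)=0$ is good.

\begin{prop}\label{criterion}
Suppose that the good points are dense in $\bar X$. Suppose also that either $R[1/p]$ is normal, or $\Spec\bar R\otimes_kk'$ is irreducible for all finite extensions $k'/k$.

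a) $R$ is reduced and has $\prod_iq(m_i)$ geometric components, whose generic fibres are disjoint.

b) Two $\overline\Z_p$-points lie on the same geometric component if and only if, for all $i$, their compositions with $\psi_i$ agree on the subgroup of order $q(m_i)$ of $\mu$ up to elements of valuation $>\frac1{p-1}$.

c) If $R[1/p]$ is normal, then the normalizations of the geometric components are complete intersections with reduced special fibre.
\end{prop}

\begin{proof}
Let $S$ be the power series ring over $\OO$ in the variables of~\eqref{pres}. Lift~\eqref{pres} to a surjection $S\to R$, lift the $f_i$ to $S$, and lift the $g_j$ to elements of the kernel. As $R$ is flat, the kernel is generated by the $g_j$ and the $x_i^q-1-\varpi^{m_i}f_i$, where the last term is $0$ for $i\notin I$. We now extend scalars to a sufficiently large $\OO'$, with uniformizer $\varpi'$ and residue field $k'$, and keep the notation $S$, $R$, $\bar R$. Put
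$$q_i=q(m_i),\qquad q_i'=q/q_i,\qquad \pi_i=\varpi^{m_i}/q_i.$$

We first factor the equations. Let $i\in I$. The polynomial
$$Q_i(T)=\varpi^{-m_i}\big((1+\pi_iT)^{q_i}-1\big)$$
has integral coefficients. Indeed, $Q_i=T$ if $q_i=1$. Otherwise $v(\pi_i)\geq\frac1{p-1}$, and the coefficient of $T^j$ has valuation at least $(j-1)v(\pi_i)-v(j)\geq0$. The derivative of $Q_i$ is $1$ modulo $\varpi'$, so Hensel's lemma gives $\phi_i\in S$ with $Q_i(\phi_i)=f_i$. Moreover $d\phi_i=df_i$ on $\bar X$. Setting $\phi_i=0$ for $i\notin I$, we have
$$x_i^q-1-\varpi^{m_i}f_i=\prod_{\zeta_i^{q_i}=1}\big(x_i^{q_i'}-\zeta_i(1+\pi_i\phi_i)\big).$$
Hence $R[1/p]$ is the product, over the tuples $\zeta=(\zeta_i)$, of the rings $R_\zeta[1/p]$, where
$$R_\zeta=S\big/\big(g_j,\ x_i^{q_i'}-\zeta_i(1+\pi_i\phi_i)\big).$$
To prove a) we must show that each $R_\zeta[1/p]$ is a nonzero integral domain.

For $i\in I$ choose $q_i'$-th roots $\xi_i$ of $\zeta_i$ and $\lambda_i$ of $\pi_i$, and consider the monic polynomial
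$$W_i(T)=\pi_i^{-1}\big((1+\lambda_iT)^{q_i'}-1\big).$$
We claim that $W_i\equiv T^{q_i'}\pmod{\varpi'}$. We may assume that $q_i'>1$, and then $v(\pi_i)<\frac p{p-1}$ by the maximality of $q_i$. Let $0<j<q_i'$ and $l=v(q_i')-v(j)\geq1$. The valuation of the coefficient of $T^j$ is
$$l-(1-j/q_i')\,v(\pi_i)>l-(1-p^{-l})\tfrac p{p-1}=l-(1+p^{-1}+\dots+p^{1-l})\geq0,$$
which proves the claim.

Let $\tilde R_\zeta$ be the quotient of $S[w_i:i\in I]$ by the $g_j$ and the relations
$$x_i=\xi_i(1+\lambda_iw_i),\quad W_i(w_i)=\phi_i\quad(i\in I),\qquad x_i=\zeta_i\quad(i\notin I).$$
It is finite over $R_\zeta$, we have $\tilde R_\zeta[1/p]=R_\zeta[1/p]$, and
$$\tilde R_\zeta/\varpi'=\bar R[w_i:i\in I]\big/(w_i^{q_i'}-\phi_i).$$
The spectrum of this last ring is universally homeomorphic to $\Spec\bar R$. So $\tilde R_\zeta$ is local, and counting equations shows that it is a complete intersection, flat over $\OO'$.

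Above a good point, the tangent space of $X(\tilde R_\zeta/\varpi')$ has dimension $D$. Indeed, each new variable $w_i$ comes with one linear condition, namely $dw_i=df_i$ if $q_i'=1$ and $df_i=0$ otherwise, and these conditions are independent. Thus $\tilde R_\zeta/\varpi'$ is generically reduced. Being Cohen--Macaulay, it is reduced.

If $\Spec\bar R$ is irreducible, then $\tilde R_\zeta/\varpi'$ is an integral domain, and hence so is $\tilde R_\zeta$. If $R[1/p]$ is normal, then $\tilde R_\zeta$ is flat with normal generic fibre and reduced special fibre, so it is normal. Being local, it is again an integral domain. This proves a) and c).

The values of $\phi_i$ at two $\overline\Z_p$-points differ by an element of positive valuation. On the other hand, two distinct roots of unity differ by an element of valuation $\leq\frac1{p-1}$. So, if $q_i>1$, the two points have the same $\zeta_i$ if and only if their values of $x_i^{q_i'}$ differ by an element of valuation $>\frac1{p-1}$. This is b).
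\end{proof}

\section{Quadratic equations in an Iwahori algebra}\label{iwahori}

Let $\kappa$ be an uncountable algebraically closed field, of any characteristic. Put $\oo=\kappa[[z]]$ and $\ff=\kappa((z))$, and let $r\geq3$. Let $\II\subset\Mat_r(\oo)$ be the ring of matrices which are upper triangular modulo $z$, let $\JJ$ be its radical, and put
$$\bJ=\JJ/z\II.$$
This is a nilpotent algebra of dimension $r(r-1)$. It has a basis $(\epsilon_{ab})_{a\neq b}$, where $\epsilon_{ab}$ is the class of $e_{ab}$ if $a<b$ and of $ze_{ab}$ if $a>b$. The only nonzero products are
\begin{equation}\label{cyclic}
\epsilon_{ab}\epsilon_{bc}=\epsilon_{ac},\quad\text{for $a,b,c$ distinct and in cyclic order.}
\end{equation}
We have $\JJ=\{x\in\Mat_r(\ff):\tr(x\II)\subset z\oo\}$. The coefficient of $z$ in $\tr(xy)$ defines a perfect symmetric pairing on $\bJ$, which satisfies $\langle xy,w\rangle=\langle x,yw\rangle$. We write $[x,y]=xy-yx$, and $\bJ^a$ for the kernel of $[a,\cdot]$ on $\bJ$.

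If $a\in\JJ$ has separable characteristic polynomial, we put
$$\cc=\ff[a],\qquad B=\oo[a],\qquad B'=\cc\cap\II,$$
and we let $\tilde B$ be the integral closure of $\oo$ in $\cc$. Thus $B\subset B'\subset\tilde B$.

\begin{lem}\label{centralizer}
Let $r_0\geq1$ be the dimension of the image of $B'$ in $\II/\JJ=\kappa^r$. Then
$$\dim\bJ^a\leq2r-1-r_0+2\length(B'/B).$$
\end{lem}

\begin{proof}
We have $\dim\bJ^a=\length\JJ/([a,\JJ]+z\II)$. Let $\cc^\perp$ be the orthogonal of $\cc$ for the trace form, and consider the chain
$$[a,\JJ]\subset[a,\II]\subset\JJ\cap\cc^\perp\subset\JJ.$$
The first quotient is isomorphic to $\II/(\JJ+B')$, which has length $r-r_0$. The last quotient is free of rank $r$. Now $z\II$ contains $z\JJ$ and $ze_{11}$, and taking traces shows that $ze_{11}\notin z\JJ+(\JJ\cap\cc^\perp)$. So the last quotient contributes at most $r-1$. It remains to show that the middle quotient has length $2\length(B'/B)$.

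The alternating form $\tr([a,x]y)$ is nondegenerate on $\Mat_r(\ff)/\cc$. Choose a lattice in $\ff^r$ which is free of rank one over $B$, and let $\mathcal M$ be its ring of $\oo$-linear endomorphisms. Then $\mathcal M\cap\cc=B$. The form is perfect on $\mathcal M/B$, because the reduction of $a$ in $\mathcal M/z\mathcal M$ has a cyclic vector.

Since $\mathcal M$ is conjugate to $\Mat_r(\oo)$ and conjugation has determinant $1$, the relative index (measured by lengths) of $\II$ in $\mathcal M$ is $r(r-1)/2$. Hence the relative index of $\II/B'$ in $\mathcal M/B$ is $r(r-1)/2+\length(B'/B)$. So the discriminant of the form on $\II/B'$ has valuation $r(r-1)+2\length(B'/B)$. Finally, $\JJ\cap\cc^\perp=\Hom_\oo(\II/B',z\oo)$ and $\II/B'$ has rank $r(r-1)$. This gives the required length.
\end{proof}

\begin{lem}\label{springer}
Let $C\subset\bJ$ be an irreducible closed subset of codimension $b$. For general $a\in C$ we have $\dim\bJ^a\leq2r-2+2b$. The inequality is strict if $b>0$.
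\end{lem}

\begin{proof}
Choose a countable algebraically closed field of definition for $C$. Choose $a\in\JJ$ whose image in each $\JJ/z^N\II$ is a generic point, over that field, of the preimage of $C$. Its characteristic polynomial is separable. Put $\delta=\length(\tilde B/B)$. We claim that
\begin{equation}\label{delta}
\delta\leq b,\qquad\text{and}\qquad\delta\leq b-1\ \text{ if } a\in\JJ^2.
\end{equation}

The affine flag variety $\GL_r(\ff)/\II^\times$ parametrizes complete lattice chains. It is the union of Bruhat cells $\mathcal F_w$ of dimension $\ell(w)$. For $g\in\mathcal F_w$, the subspace $\JJ\cap g\JJ g^{-1}$ has codimension $\ell(w)$ in $\JJ$. So, for $N$ large, the pairs $(x,g)$ with $g\in\mathcal F_w$ and $x\in(\JJ\cap g\JJ g^{-1})/z^N\II$ form a variety of the same dimension as $\JJ/z^N\II$. By the choice of $a$, the set
$$\mathcal F^a=\{g:\ a\in g\JJ g^{-1}\}$$
therefore meets each cell in dimension $\leq b$.

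If $a\in\JJ^2$, then the whole preimage of $C$ lies in $\JJ^2$, and we can use $\JJ^2\cap g\JJ g^{-1}$ instead. Its codimension in $\JJ$ is at least $\ell(w)+1$. Indeed, $\JJ/\JJ^2$ is spanned by the simple affine root vectors, and no element of the extended affine Weyl group makes all the simple affine roots negative. So the bound improves to $b-1$.

On the other hand, $a$ is nilpotent on $B/zB$. Hence $\mathcal F^a$ contains a chain in which one lattice is free of rank one over $B$. The group $\tilde B^\times$ acts on $\mathcal F^a$, and the stabilizer of this chain is contained in $B^\times$. Its orbit thus has dimension at least $\delta$. This proves~\eqref{delta}.

Lemma~\ref{centralizer} now gives the inequality. If equality holds, then $r_0=1$, $B'=\tilde B$ and $\delta=b$. The first two conditions imply that $\cc$ is a field and that the maximal ideal of $\tilde B$ lies in $\JJ$. If $b>0$, then $B\neq\tilde B$, so $a$ is not a uniformizer of $\cc$. Hence $a\in\JJ^2$, which contradicts~\eqref{delta}.
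\end{proof}

\begin{prop}\label{skew}
Let $E$ be a vector space of dimension $N\geq3$ with a nondegenerate bilinear form $\phi$ such that $\phi(e,e')=-\phi(e',e)$. Define $f:E\otimes\bJ\to\bJ$ by
$$f\Big(\sum_ie_i\otimes x_i\Big)=\sum_{i,j}\phi(e_i,e_j)x_ix_j.$$
Then $\codim f^{-1}(0)\geq\dim\bJ-(2r-3)$.
\end{prop}

In characteristic $2$ the form need not be alternating. This matters for $F=\Q_2$, where $N=3$ occurs.

\begin{proof}
For $x=\sum e_i\otimes x_i$ and $e\in E$, put $x_e=\sum\phi(e_i,e)x_i$. Then $df_x(e\otimes w)=[x_e,w]$. Let $Y$ be an irreducible component of $f^{-1}(0)$. Let $C$ be the closure of $\{x_e: x\in Y,\ e\in E\}$, which is irreducible, and let $b$ be its codimension.

Take $(x,e)$ general and put $a=x_e$. The image of $Y$ in $(E/\kappa e)\otimes\bJ\cong\bJ^{N-1}$ lies in $C^{N-1}$. The tangent space at $x$ to the fibre lies in $e\otimes\bJ^a$. Therefore
$$\dim Y\leq(N-1)(\dim\bJ-b)+\dim\bJ^a.$$
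If $b>0$, lemma~\ref{springer} gives $\dim Y\leq(N-1)\dim\bJ+2r-3$, as required.

Suppose that $b=0$ and $\dim Y\geq(N-1)\dim\bJ+2r-2$. Then the image of $df_x$ has codimension at least $2r-2$. It contains $[a,\bJ]$, which has codimension at most $2r-2$ by lemma~\ref{springer}. So $[x_{e'},\bJ]\subset[a,\bJ]$ for all $e'\in E$. Taking orthogonals, we find that $x_{e'}$ commutes with $\bJ^a$, and in particular with $a$. Hence
$$\dim Y\leq\dim\bJ+(N-1)(2r-2).$$
This contradicts our assumption, because $N\geq3$ and $\dim\bJ>2r-2$.
\end{proof}

We also need a graded variant. Let $\nu\geq2$, and partition $\{1,\dots,r\}$ into sets $T_j$, possibly empty, indexed by $j\in\Z/\nu$. Let $\bJ_{i,j}$ be the span of the $\epsilon_{ab}$ with $a\in T_i$ and $b\in T_j$. Let $E_j$ and $E'_j$ be vector spaces of dimension $N$, with perfect pairings $E_{j+1}\times E'_j\to\kappa$ and $E'_j\times E_j\to\kappa$. Put
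$$U=\bigoplus_jE_j\otimes\bJ_{j,j},\qquad U'=\bigoplus_jE'_j\otimes\bJ_{j+1,j},\qquad W=\bigoplus_j\bJ_{j+1,j},$$
and define $f:U\times U'\to W$ by $f(x,y)=(x_{j+1}y_j+y_jx_j)_j$.

\begin{prop}\label{graded}
If $N\geq3$, or if $N=2$ and $\nu$ is even, then $\codim f^{-1}(0)\geq\dim W-r$.
\end{prop}

\begin{proof}
Let $Z$ be the set of $(x,\xi)\in U\times W^*$ with $\xi\circ f(x,\cdot)=0$. Stratifying $U$ by the rank of $f(x,\cdot)$ gives
$$\dim f^{-1}(0)=\dim Z+\dim U'-\dim W.$$
So we must show that $\dim Z\leq\dim U+r$. Identify $W^*$ with $\bigoplus_j\bJ_{j,j+1}$. Then $Z$ is defined by the equations $\xi_jx_{j+1}+x_j\xi_j=0$ in $(E'_j)^*\otimes\bJ_{j,j+1}$. Put
$$s_j=\dim(\xi_j\bJ_{j+1,j+1}+\bJ_{j,j}\xi_j),\qquad s(\xi)=\sum_js_j.$$

For fixed $\xi$, the $j$-th equation imposes $Ns_j$ linear conditions on $x$, and it only involves $x_j$ and $x_{j+1}$. The edges of a cycle of length $\nu$ can be divided into three sets of pairwise disjoint edges, and into two such sets if $\nu$ is even. For one of these sets, the sum of the $Ns_j$ is at least $s(\xi)$. Hence the fibre of $Z$ over $\xi$ has dimension $\leq\dim U-s(\xi)$.

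The orbit of $\xi_j$ under left and right multiplication by $(1+\bJ_{j,j})\times(1+\bJ_{j+1,j+1})$ has dimension $s_j$, because the condition $(1+u)\xi_j=\xi_j(1+u')$ is linear in $(u,u')$. We claim that this orbit contains an element with at most one nonzero coordinate in each row. Lift $\xi_j$ to a matrix over $\oo$. Among the entries of least valuation, take those in the lowest possible row, and among them the leftmost. The allowed row and column operations clear the rest of the row and of the column of this entry. Repeating this on the remaining rows and columns proves the claim.

Thus the $\xi$ with $s(\xi)=s$ lie in orbits of dimension $s$ which meet a finite union of coordinate subspaces of dimension $\leq r$. They form a set of dimension $\leq s+r$, and the result follows.
\end{proof}

\section{$R$ is complete intersection}\label{ci}

We return to $H=\Lambda^\times$. Let $\gl=\Mat_n(k)$, and let $\pp\subset\gl$ be the algebra of block upper triangular matrices. For every $m$ we have
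$$A:=\Lambda/\varpi\Lambda\cong\pp\oplus\gl/\pp,$$
where the bimodule $\gl/\pp$ is an ideal of square zero. Let $J$ be the radical of $A$. The diagonal blocks at a point of $\bar X$ are representations $V_1,\dots,V_t$ of $\Gamma$, and $J$ is an iterated extension of the $\Hom(V_b,V_a)$ with $a\neq b$. Let $\Sigma\subset\bar X$ be the closed subset where $\Ext^2(V_b,V_a)\neq0$ for some $a\neq b$. The aim of this section is to prove:

\begin{prop}\label{bound}
We have $\dim\Sigma\leq(d+1)n^2$. The inequality is strict unless $d=1$ and $n=t=2$.
\end{prop}

\begin{cor}\label{lci}
We have $\dim\bar R\leq(d+1)n^2$. Hence $R$ is a complete intersection, flat over $\OO$ of relative dimension $(d+1)n^2$.
\end{cor}

\begin{proof}
Outside $\Sigma$ we have $H^2(J)=0$. There the deformation ring of $\rho_y$ is formally smooth, of relative dimension $(d+1)\dim J$, over that of $(V_1,\dots,V_t)$. Now use theorem~\ref{BIP} and proposition~\ref{bound}.
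\end{proof}

To prove the proposition we refine the flag. Let $\pp'\subset\pp$ be a smaller algebra of block upper triangular matrices, with unit group $P'$. Put
$$A'=\pp'\oplus\gl/\pp,\qquad A''=\pp'\oplus\gl/\pp'.$$
Then $A'$ is a subalgebra of $A$ and a quotient of $A''$. Let $J'$ and $J''$ be the radicals. The algebra $J''$ is the sum of the off-diagonal blocks for $\pp'$, and these multiply according to the rule~\eqref{cyclic}. Giving the block $(a,b)$ the cyclic distance from $a$ to $b$ as its degree defines gradings of $A''$ and $A'$, for which the radicals have positive degree.

Let $\rho':\Gamma\to(A'\otimes K)^\times$ be continuous, and suppose that its diagonal blocks $N_a$ are absolutely irreducible. Let $\sigma=\bigoplus N_a$ be its diagonal part, and let $\Gamma$ act on $J'\otimes K$ and $J''\otimes K$ through $\sigma$. The cup product gives a quadratic map
$$f:H^1(J'')\to H^2(J''),\qquad f(x)=x\cup x,$$
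which we view over $\overline K$. We put
$$\varepsilon=h^2(J'')-\codim f^{-1}(0).$$

\begin{lem}\label{cone}
The ring representing the framed deformations of $\rho'$ with constant diagonal blocks has dimension at most $(d+1)\dim J'+\varepsilon$.
\end{lem}

\begin{proof}
We first reduce to $\rho'=\sigma$. After conjugation, $\sigma$ is integral, with reduction $\bar\sigma$. Let $\rho_j$ be obtained from $\rho'$ by the automorphism of $A'\otimes K$ which is $\tau^{ij}$ in degree~$i$. Then $\rho_j\to\sigma$ uniformly. So, for $j$ large, the $\rho_j$ are points of the scheme $X(B)$ attached to the deformation ring $B$ of $\bar\sigma$, and they converge $\tau$-adically to $\sigma$. They lie in the closed subscheme where the diagonal part is $\sigma$, and its completed local rings at these points are all isomorphic to the ring in question. Infinitely many $\rho_j$ therefore lie on one irreducible component of that dimension, and this component also contains $\sigma$.

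For $\rho'=\sigma$ the tangent space is $Z^1(J')$. The tangent cone is contained in the set of vectors which extend to the second order, and a cocycle $x$ extends if and only if $x\cup x=0$ in $H^2(J')$. Let $c'$ be the codimension of this set. By~\eqref{euler}, the dimension of the ring is at most $(d+1)\dim J'+h^2(J')-c'$.

As a representation, $J'$ is a direct summand of $J''$. The system $f=0$ consists of the equations for $J'$ and of $h^2(J'')-h^2(J')$ others. So $\codim f^{-1}(0)\leq c'+h^2(J'')-h^2(J')$, that is, $h^2(J')-c'\leq\varepsilon$.
\end{proof}

Say that two indices $a,b$ are \emph{equivalent} if $N_a\cong N_b(j)$ for some $j$. For an equivalence class $c$, let $r_c$ be its cardinality and $l_c$ the common dimension of the $N_a$, $a\in c$.

\begin{lem}\label{excess}
We have $\varepsilon\leq\sum_c(2r_c-2)$. The inequality is strict if $r_c\geq3$ for some $c$.
\end{lem}

\begin{proof}
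By duality, $\Ext^2(N_b,N_a)$ is a line if $N_a\cong N_b(1)$, and is zero otherwise. The codimension of a cone cannot increase when we intersect with a linear subspace and measure it in that subspace. We may therefore set to zero all the blocks joining inequivalent indices. This reduces us to the case of one class, with $r$ elements of dimension $l$. If $r\leq2$, then $\varepsilon\leq h^2(J'')\leq2r-2$. We suppose that $r\geq3$ and show that $\varepsilon\leq2r-3$. Let $N=N_1$, and let $\nu\geq1$ be minimal with $N\cong N(\nu)$.

Suppose that $\nu\geq2$. Put
$$T_j=\{a:N_a\cong N(j)\},\quad E_j=\Ext^1(N(j),N(j)),\quad E'_j=\Ext^1(N(j),N(j+1)).$$
The spaces $E_j$ and $E'_j$ have dimension $dl^2+1$. The Yoneda products of $E'_j$ with $E_j$ and with $E_{j+1}$ take values in the line $\Ext^2(N(j),N(j+1))$, and are perfect by Tate duality. With the notation of proposition~\ref{graded}, we have $H^2(J'')=W$, and $f$ restricts on the subspace $U\oplus U'$ to the map considered there. If $dl^2+1=2$, then $F=\Q_p$ and $N$ is a character, so $\nu=p-1$ is even. Thus the proposition applies, and $\varepsilon\leq r\leq2r-3$.

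Suppose that $\nu=1$. Choose an isomorphism $\iota:N\to N(1)$ and view it as a matrix. As $\iota^{p-1}$ is scalar, conjugation by $\iota$ is semisimple. So the centralizer $\mathfrak z$ of $\iota$ in $\End(N)$ is a $\Gamma$-stable direct summand, and $\tr(\iota xy)$ is a perfect symmetric pairing $\mathfrak z\times\mathfrak z\to K(1)$. Hence $E=H^1(\mathfrak z)$ has dimension $d\dim\mathfrak z+2\geq3$, and the cup product gives it a form $\phi$ as in proposition~\ref{skew}. The map $x\mapsto\tr(\iota x)$ identifies $\Ext^2(N,N)$ with $H^2(K(1))=K$, and so identifies $H^2(J'')$ with $\bJ$. The restriction of $f$ to $E\otimes\bJ$ is then the map of that proposition, which gives $\varepsilon\leq2r-3$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{bound}]
For each $\pp'$, consider the locally closed subscheme $X'$ of $X(R/\varpi)\times P/P'$ which parametrizes the $\Gamma$-stable refinements of the flag with absolutely irreducible graded pieces $N_a$. Using a local section of $P\to P/P'$, we see that its completed local rings are power series rings in $\dim P/P'$ variables over the deformation rings of representations $\rho'$ as above.

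Stratify $X'$ according to the set of triples $(a,b,j)$ with $N_a\cong N_b(j)$. Every point of $\Sigma$ comes, for some $\pp'$, from a stratum on which some class has at least two elements. It is enough to bound the dimension of such a stratum $Y$. Give $Y$ its reduced structure, and let $B$ be its completed local ring at a point.

Choose a representative in each class. If $b$ represents the class of $a$, with $N_a\cong N_b(j)$ on $Y$, then the coinvariants of $\Hom(N_a,N_b(j))$ have constant rank one on $Y$, so they form a line bundle. Hence, over $B$, the representation $N_a$ is the conjugate of $N_b(j)$ by an invertible matrix, one of whose entries may be taken to be $1$.

Let $B_1\subset B$ be the closed subalgebra generated by the entries of these matrices and by the images of the deformation rings of the representatives. By theorem~\ref{BIP},
$$\dim B_1\leq\sum_c\big((d+1)l_c^2+(r_c-1)(l_c^2-1)\big).$$
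Modulo the maximal ideal of $B_1$ the diagonal blocks are constant. So lemma~\ref{cone} gives
$$\dim B\leq\dim B_1+(d+1)\dim J'+\varepsilon+\dim P/P'.$$
Since $\sum_cr_cl_c^2+\dim J'=n^2-\dim P/P'$, we obtain
$$\dim B\leq(d+1)n^2-d\dim P/P'-\sum_c(r_c-1)(dl_c^2+1)+\varepsilon.$$
By lemma~\ref{excess}, this is at most $(d+1)n^2$.

Suppose that equality holds. Then $P'=P$ and $d=1$, every class with more than one element consists of two characters, and $\varepsilon$ is twice the number of such classes. It follows that $f=0$, and that $\Ext^2(N_a,N_{a'})$ and $\Ext^2(N_{a'},N_a)$ are both nonzero for each such class $\{a,a'\}$.

Assume that there is a third index $b$. After exchanging $a$ and $a'$ if necessary, $a,b,a'$ are in cyclic order. Then $f$ involves the pairing
$$\Ext^1(N_b,N_a)\times\Ext^1(N_{a'},N_b)\to\Ext^2(N_{a'},N_a),$$
which is a perfect pairing of nonzero spaces. This contradicts $f=0$. Hence $n=t=2$.
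\end{proof}

\section{Good points are dense}\label{good}

By corollary~\ref{lci}, the results of \S\ref{kummer} apply to $H=\Lambda^\times$, with $I=\{1,\dots,t-1\}$. For a point $y$ of $\bar X$ and $a\in I$, the block $(a,a+1)$ of $\rho_y$ defines a class $c_a(y)\in\Ext^1(V_{a+1},V_a)$.

\begin{lem}\label{independent}
Suppose that $q>1$.

a) If all the $c_a(y)$ are nonzero, then the $df_a$ are independent at $y$.

b) The classes $c_a$ are nonzero on a dense open subset of $\bar X\setminus\Sigma$.
\end{lem}

\begin{proof}
a) Let $w$ be a matrix supported in the block $(a+1,a)$, and let $g\in P$. The partial trace $d\psi_b(gwg^{-1})$ is $0$ for $b\neq a$, and is $\tr(g_{a,a+1}\,w\,g_{aa}^{-1})$ for $b=a$. So the classes of the elements $(\varpi^mw,0)$ of $\Lie\tilde H$, together with the $a$-th coordinate line of $k^I$, span a subrepresentation $\ee_a$ of $\ee^0$. At $y$ it is an extension
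$$0\to K\to\ee_{a,y}\to\Hom(V_a,V_{a+1})\to0,$$
whose class is $\pm c_a(y)$. By lemma~\ref{derivative}, on $Z^1(\Hom(V_a,V_{a+1}))$ we have $df_b=0$ for $b\neq a$, while $df_a$ is a nonzero multiple of the Tate pairing with $c_a(y)$. This proves~a).

b) At a point outside $\Sigma$, the class $c_a$ vanishes if and only if $H^2(\ee_a)\neq0$. This is a closed condition, and we must show that it does not hold on a neighbourhood of a point $y\notin\Sigma$. Suppose that $c_a(y)=0$, and choose $c\neq0$ in $\Ext^1(V_{a+1},V_a)$. All the $\Ext^2(V_b,V_{b'})$ with $b\neq b'$ vanish. So $\rho_y$ has a deformation to $K[[s]]$ with constant diagonal blocks whose class $c_a$ is $sc$ modulo $s^2$. By Tate duality, $H^2(\ee_a\otimes K[s]/s^2)=K$ for this deformation. Hence the sheaf of coinvariants of $\ee_a$ pulls back to a torsion $K[[s]]$-module, as required.
\end{proof}

\begin{prop}\label{dense}
The good points are dense in $\bar X$.
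\end{prop}

\begin{proof}
Let $Y$ be an irreducible component of $\bar X$. It has dimension $(d+1)n^2$ by~\eqref{pres} and corollary~\ref{lci}.

Suppose that $Y\not\subset\Sigma$. Outside $\Sigma$, the deformations of $\rho_y$ are formally smooth over those of $(V_1,\dots,V_t)$. So, for each $a$, the generic point of $Y$ maps to a generic point of the special fibre of the deformation space of the $a$-th diagonal block of $\rhobar$. By theorem~\ref{BIP}, we have $H^2(\mathrm{ad}^0V_a)=0$ at a general point of $Y$. As $H^2(J)=0$ there, we get $H^2(\hh^0)=0$. By lemma~\ref{independent}, a general point of $Y$ is good.

Suppose that $Y\subset\Sigma$. Then $d=1$ and $n=t=2$ by proposition~\ref{bound}, and $\dim Y=8$. We have $H_k=\Gm^2\ltimes\Ga^2$. A point of $\bar X$ consists of two characters $\chi_1,\chi_2$, trivial on~$\mu$, and of cocycles $\beta\in Z^1(\chi_1/\chi_2)$ and $\beta'\in Z^1(\chi_2/\chi_1)$. On $\Sigma$ the ratio $\chi_1/\chi_2$ is constant, equal to $\omega$ or $\omega^{-1}$, and $\chi_2,\beta,\beta'$ are free to deform. So $\Sigma$ is irreducible of dimension $6+h^2(\omega)+h^2(\omega^{-1})$. It follows that $\omega=\omega^{-1}$ and $Y=\Sigma$.

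Let $\Theta\subset H^1(K)$ be the plane of homomorphisms which vanish on $\mu$. A tangent vector to $\bar X$ at a point of $\Sigma$ deforms $\chi_1/\chi_2$ by an element $\theta\in\Theta$, which must satisfy $\theta\cup\beta=\theta\cup\beta'=0$. By Tate duality, general $\beta$ and $\beta'$ define independent linear forms on $\Theta$. Then $\theta=0$, and the tangent space has dimension $8$. The class $c_1$ is that of $\beta$, so it is nonzero, and the point is good by lemma~\ref{independent}~a).
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
The generic fibre of $H$ is $\GL_n$. So, by~\cite[2.3.3, 2.3.5]{Ki}, the completed local ring of $R[1/p]$ at a closed point is the framed deformation ring of an $n$-dimensional $p$-adic representation. It is normal by theorem~\ref{BIP}, and hence $R[1/p]$ is normal. By lemma~\ref{ordertype}, corollary~\ref{lci} and proposition~\ref{dense}, all the hypotheses of proposition~\ref{criterion} hold, and the theorem follows.
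\end{proof}

\begin{proof}[Proof of corollary~\ref{bockle}]
The geometric components for $\det\rhobar$ correspond to the $q$ characters of $\mu$, and $q(m)^{t-1}$ geometric components of $\Spec R$ lie above each of them. Finally, $q(m)=1$ if and only if $q=1$ or $v(\varpi^m)<\frac p{p-1}$.
\end{proof}

\section{Smooth group schemes in large degree}\label{large}

Let $H$ be of type $(m_1,\dots,m_t)$ and relative dimension $h$. We use the notation of~\S\ref{kummer}.

\begin{lem}\label{noinv}
There is no nonzero $H_k$-invariant linear form on $\ee^0$.
\end{lem}

\begin{proof}
We work over $\bar k$ and $\Onr$. We first show that every homomorphism $\phi:H_{\bar k}\to\Ga$ is zero. Otherwise, after extracting $p$-th roots, we may assume that $d\phi\neq0$. This form is invariant, so it is a linear combination of the $d\psi_i$. Let $T$ be a maximal torus. Its centralizer is the product of $T$ and a unipotent group, and the $d\psi_i$ vanish on the nonzero weight spaces of $T$. So the $d\psi_i$ remain independent on $\Lie T$. Since $\phi$ is trivial on $T$, this is a contradiction.

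Let $\xi$ be an invariant form on $\ee^0$, and extend it to a form $\tilde\xi$ on $\Lie\tilde H_{\bar k}$. The quotient by $\ee^0$ is a trivial representation. So $g\mapsto g\tilde\xi-\tilde\xi$ is a homomorphism to a vector group, and $\tilde\xi$ is invariant.

The projection $\Lie\tilde H\to\Lie H$ is surjective, and $H$ acts trivially on the coordinates~$u_i$. By definition~\ref{type}, the elements $gx-x$ of $\Lie\tilde H\otimes\Onr$ therefore span the kernel of the surjection $(w,u)\mapsto u$ onto $(\Onr)^t$. This kernel reduces to $\ee^0$ modulo $\varpi$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{general}]
Let $Y$ be an irreducible component of the closed subset of $\bar X$ where $H^2(\ee^0_y)\neq0$. Over a dense open subset of $Y$, the linear forms $\xi$ on $\ee^0$ on which $\Gamma$ acts through $\omega^{-1}$ form a vector bundle of positive rank. Its total space maps to the dual of $\ee^0$, which has dimension at most $h$.

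Consider the fibre over a form $\xi\neq0$. On it, $\rho_y$ takes values in the stabilizer $S$ of the set $\Fp^\times\xi$. Give $S$ its reduced structure, which is smooth after enlarging $K$. As $H_k$ is connected, lemma~\ref{noinv} shows that $\dim S\leq h-1$. By~\eqref{euler}, the tangent spaces to the deformations with values in $S$ have dimension at most $(d+2)\dim S$. Therefore
$$\dim Y+1\leq h+(d+2)(h-1).$$
Since $d\geq2h$, this gives $\dim Y\leq(d+1)h-3$.

At all the other points we have $H^2(\hh^0_y)=0$, so $\bar X$ is formally smooth of dimension $(d+1)h$ there. Hence $\dim\bar R\leq(d+1)h$. By~\eqref{pres}, $\bar R$ is a complete intersection. It is regular in codimension $1$, so it is a normal local ring, and thus an integral domain. The same holds after any finite extension of $k$. The points with $H^2(\ee^0_y)=0$ are dense and good, so proposition~\ref{criterion} applies.
\end{proof}

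\begin{examp}\label{reductive}
Let $G$ be a split reductive group over $\OO$ with simply connected derived group. Let $P$ be a standard parabolic subgroup, whose Levi factor omits $s$ simple roots. Let $H$ be the smooth group scheme of elements of $G$ which lie in $P$ modulo $\varpi^m$. In the coinvariants of $\Lie H$, the root spaces and the coroots of the Levi factor vanish, and the other coroots are killed by $\varpi^m$. The simple coroots are part of a basis of the cocharacter lattice. Taking the $\psi_i$ in the dual basis, we see that $H$ has type $(m,\dots,m,\infty,\dots,\infty)$. Here $m$ occurs $s$ times and $\infty$ occurs $s'$ times, where $s'$ is the rank of the character group of $G$. So for $d\geq2\dim G_k$ there are $q^{s'}q(m)^s$ geometric components.
\end{examp}

\begin{examp}\label{counter}
Let $H$ be the group of units of the order of $n\times n$ matrices which are diagonal modulo $\varpi$. The first $n-1$ diagonal entries and the determinant show that it has type $(2,\dots,2,\infty)$. Its special fibre contains $\Gm\times\Ga^{n^2-n}$. If $q>1$ and $\rhobar$ is trivial, then the deformations with values in this subgroup form a family of dimension $(d+1)+(d+2)(n^2-n)$. This exceeds $(d+1)n^2$ when $n>d+1$, so the conclusion of theorem~\ref{general} then fails.
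\end{examp}

\begin{thebibliography}{99}

\bibitem{BIP} G.~B\"ockle, A.~Iyengar and V.~Pa\v sk\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023); arXiv:2110.01638.

\bibitem{BJ} G.~B\"ockle and A.-K.~Juschka, \emph{Irreducibility of versal deformation rings in the $(p,p)$-case for $2$-dimensional representations}, J. Algebra 444 (2015).

\bibitem{BJ2} G.~B\"ockle and A.-K.~Juschka, \emph{Equidimensionality of universal pseudodeformation rings in characteristic $p$ for absolute Galois groups of $p$-adic fields}, Forum Math. Sigma 11 (2023).

\bibitem{BKV} A.~Bouthier, D.~Kazhdan and Y.~Varshavsky, \emph{Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. 408 (2022).

\bibitem{CDP} P.~Colmez, G.~Dospinescu and V.~Pa\v sk\=unas, \emph{Irreducible components of deformation spaces: wild $2$-adic exercises}, Int. Math. Res. Not. (2015).

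\bibitem{DI} P.~Diaconis and I.~M.~Isaacs, \emph{Supercharacters and superclasses for algebra groups}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies 215 (2023).

\bibitem{GM} W.~Goldman and J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

\bibitem{Iy} A.~Iyengar, \emph{Deformation theory of the trivial mod $p$ Galois representation for $\GL_n$}, Int. Math. Res. Not. (2020); arXiv:1904.05996.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988).

\bibitem{Ki} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).

\bibitem{Lin} Z.~Lin, \emph{Algorithmic universal \'etale $(\varphi,\Gamma)$-modules}, arXiv:2608.01567.

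\bibitem{PQ} V.~Pa\v sk\=unas and J.~Quast, \emph{On local Galois deformation rings: generalised reductive groups}, arXiv:2404.14622.

\bibitem{SOS} T.~Sekiguchi, F.~Oort and N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem{Th} J.~Thorne, \emph{Automorphy lifting for residually reducible $l$-adic Galois representations}, J. Amer. Math. Soc. 28 (2015).

\end{thebibliography}

\end{document}
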